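\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of uniform bounds on the extreme zeros
of Laguerre and Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krasikov gave second order upper bounds on the least zero, and lower bounds
on the largest zero, of the Laguerre and Jacobi polynomials, uniform in the
degree and the parameters. We give a short proof based on the test function
$t(1-t)$. In the Laguerre case it yields stronger inequalities. In the Jacobi
case the original statement needs a correction: it is false when the parameter
attached to the endpoint in question is at most $-0.92$. We prove it when this
parameter is at least $-0.9$, and for all parameters after inserting a factor
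of the best possible order.
\end{abstract}

\noindent{\bf Keywords:} Laguerre polynomials, Jacobi polynomials,
extreme zeros, Riccati equation

\noindent{\bf Mathematics Subject Classification:} 33C45, 34C10

\section{Introduction}

Let $x_1$ and $x_k$ be the least and the largest zero of $L_k^{(\alpha)}$ or
of $P_k^{(\alpha,\beta)}$, where $\alpha,\beta>-1$. For fixed parameters these
zeros are well understood \cite[Chapter 6]{szego}. We are concerned with
bounds that stay accurate when the parameters vary with $k$. Following
\cite{K}, in the Laguerre case put
\[
U=\sqrt{k+\alpha+1}+\sqrt k,\qquad V=\sqrt{k+\alpha+1}-\sqrt k,\qquad
\delta=\frac1k+\frac1{\alpha+1},
\]
and in the Jacobi case put $s=\alpha+\beta+1$, $q=\alpha-\beta$, $r=2k+s$,
\[
R=\sqrt{(r^2-q^2+2s+1)(r^2-s^2)},
\]
\[
A=-\frac{R+q(s+1)}{r^2+2s+1},\qquad B=\frac{R-q(s+1)}{r^2+2s+1}.
\]
The zeros lie in $(V^2,U^2)$ and in $(A,B)$ respectively, and Krasikov
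\cite{K0} found second order terms that keep them away from the ends of these
intervals. The main results of his paper \cite{K} go in the other direction.
(We refer throughout to the arXiv version of June 2003.) Theorem 3 there states
that in the Laguerre case
\begin{align}
x_1&<V^2+\frac{9V^{4/3}}{(U^2-V^2)^{1/3}(2-27\delta^{2/3})},
 &&\delta<\tfrac1{50},\label{KL1}\\
x_k&>U^2-\frac{9U^{4/3}}{2(U^2-V^2)^{1/3}},&&k\ge30,\label{KL2}
\end{align}
where the factor $2$ in \eqref{KL2} is weakened to $2-3k^{-2/3}$ if
$\alpha>2(3+2\sqrt3)k-1$. Theorem 4 there states that in the Jacobi case, for
$\alpha\ge\beta>-1$,
\begin{align}
x_1&<A+9(1-A^2)^{2/3}(2R)^{-1/3},&&k\ge5,\label{KJ1}\\
x_k&>B-9(1-B^2)^{2/3}(2R)^{-1/3},&&k\ge56.\label{KJ2}
\end{align}

The proof in \cite{K}, the only one known to us, starts from a Bethe ansatz
identity. For each of the four zeros it derives a quadratic inequality, selects
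the right root by means of a classical estimate, and then bounds that root.
Later bounds in the same direction, by Driver and Jordaan \cite{DJ} and by
Nikolov \cite{N}, are very accurate for a parameter close to $-1$, but they do
not give the second order term uniformly.

Our purpose is to replace this argument by a single lemma, which serves both
families and both ends. It reduces the problem to a numerical inequality
between two small quantities. We prove the following.

\begin{theorem}\label{thL}
Let $\alpha>-1$ and $k\ge25$. Then the largest zero of $L_k^{(\alpha)}$
satisfies
\begin{equation}\label{L2}
x_k>U^2-\frac{9U^{4/3}}{2(U^2-V^2)^{1/3}}.
\end{equation}
If also $\delta\le1/8$, then the least zero satisfies
\begin{equation}\label{L1}
x_1<V^2+\frac{9V^{4/3}}{(U^2-V^2)^{1/3}(2-6\delta^{2/3})}.
\end{equation}
\end{theorem}

Since $\delta<1/50$ forces $k>50$, this contains \eqref{KL1} and both forms of
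\eqref{KL2}. For the Jacobi case put
\[
M(t)=\max\bigl\{1,\,(10(t+1))^{-1/3}\bigr\},
\]
so that $M(t)=1$ for $t\ge-0.9$.

\begin{theorem}\label{thJ}
Let $\alpha,\beta>-1$. If $k\ge5$ and $\alpha\ge\beta$, or if $k\ge20$, then
the least zero of $P_k^{(\alpha,\beta)}$ satisfies
\begin{equation}\label{J1}
x_1<A+9M(\beta)(1-A^2)^{2/3}(2R)^{-1/3}.
\end{equation}
If $k\ge20$, then the largest zero satisfies
\begin{equation}\label{J2}
x_k>B-9M(\alpha)(1-B^2)^{2/3}(2R)^{-1/3}.
\end{equation}
\end{theorem}

This gives \eqref{KJ1} for $\beta\ge-0.9$ and \eqref{KJ2} for $\alpha\ge-0.9$.
The factor $M$ cannot be omitted, because \eqref{KJ1} and \eqref{KJ2} are false
near $-1$.

\begin{theorem}\label{thC}
Let $\alpha,\beta>-1$ and $k\ge1$. The extreme zeros of $P_k^{(\alpha,\beta)}$
satisfy
\begin{align*}
x_1&>A+(3-\beta)(\beta+1)^{-1/3}(1-A^2)^{2/3}(2R)^{-1/3},&&\beta<3,\\
x_k&<B-(3-\alpha)(\alpha+1)^{-1/3}(1-B^2)^{2/3}(2R)^{-1/3},&&\alpha<3.
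\end{align*}
In particular, \eqref{KJ1} fails whenever $\beta\le-0.92$, and \eqref{KJ2}
fails whenever $\alpha\le-0.92$.
\end{theorem}

Thus wherever $M>1$, the coefficient $9M$ exceeds the true one by less than
$8\%$. When the relevant parameter lies in $(-0.92,-0.9)$ we do not claim to
decide \eqref{KJ1} and \eqref{KJ2}; there Theorem \ref{thJ} gives them with
$9.7$ in place of $9$. We do not revisit the asymptotic formulas which \cite{K}
deduces by combining its bounds with those of \cite{K0}.

The tools are classical. The first step of Lemma \ref{main} is the variational
form of Sturm's comparison theorem (see \cite[Chapter XI, \S6]{hartman}). The
function $\Delta$ and the length scale $\ell_\pm$ used below come from
\cite{K0,K}. For small parameters we use two known rational bounds, which are
credited and reproved in Lemma \ref{small}. We assume only the differential
equations, the symmetry of the Jacobi polynomials, and the fact that the zeros
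are simple and lie inside the interval of orthogonality.

Section \ref{s2} contains the general inequality. Theorem \ref{thL} is proved
in Section \ref{s3}, and Theorems \ref{thJ} and \ref{thC} in Section \ref{s4}.

\section{Test Function Inequalities}\label{s2}

We treat the two families together, using the following notation.
\[
\begin{array}{l|ccccc}
 &f(y)&\eps&a&b&\lambda\\ \hline
\text{Laguerre}&L_k^{(\alpha)}(y)&0&1&\alpha+1&k\\
\text{Jacobi}&P_k^{(\alpha,\beta)}(2y-1)&1&\alpha+1&\beta+1&k(k+\alpha+\beta+1)
\end{array}
\]
Put $n=a+\eps b$ and note that $\lambda\ge kn$. In both cases
\begin{equation}\label{ode}
\sigma f''+\tau f'+\lambda f=0,\qquad \sigma=y(1-\eps y),\quad\tau=b-ny.
\end{equation}
Consider the quadratic
\begin{equation}\label{D}
D=4\lambda\sigma-\tau^2=-py^2+2Ny-b^2,\qquad
p=n^2+4\eps\lambda,\quad N=2\lambda+bn.
\end{equation}
Put
\[
U=\sqrt{\lambda+ab}+\sqrt\lambda,\quad V=\sqrt{\lambda+ab}-\sqrt\lambda,\quad
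d=U^2-V^2=4\sqrt{\lambda(\lambda+ab)};
\]
in the Laguerre case $U$ and $V$ keep their earlier meaning. We have
$N^2-pb^2=d^2/4$ and $N=\frac12(U^2+V^2)+\eps b^2$. So the zeros of $D$ and the
distance between them are
\begin{equation}\label{roots}
y_-=\frac{b^2}{U^2+\eps b^2},\qquad y_+=\frac{b^2}{V^2+\eps b^2},\qquad
w=y_+-y_-=\frac dp.
\end{equation}
In particular $\sigma>0$ on $[y_-,y_+]$. We measure distances from $y_\pm$ in
units of
\[
\ell_\pm=\bigl(\sigma(y_\pm)^2/d\bigr)^{1/3}.
\]

\begin{lemma}\label{main}
Let $(c,\ell)$ be $(y_-,\ell_-)$ or $(y_+,\ell_+)$. Let $u,v\ge0$ satisfy
\begin{equation}\label{uv}
\frac\ell w\le u,\qquad
\frac{\sigma(y)}{\sigma(c)}\le1+v\,\frac{|y-c|}{\ell}\quad(y_-\le y\le y_+).
\end{equation}
If $C>0$, $Cu\le1$ and
\begin{equation}\label{crit}
C^3\bigl(1-\tfrac47Cu\bigr)\ge80\bigl(1+\tfrac47Cv\bigr)^2,
\end{equation}
then $f$ has a zero at distance less than $C\ell$ from $c$.
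\end{lemma}

\begin{proof}
Let $I\subset(y_-,y_+)$ be the open interval of length $L=C\ell\le w$ with one
end at $c$, and suppose that $f$ has no zero in $I$. Put $h=f'/f+\tau/(2\sigma)$
and $\Delta=D/(4\sigma^2)$. The function $\tau/\sigma=b/y-a/(1-\eps y)$ has a
negative derivative, so \eqref{ode} gives
\[
h'+h^2=-\Delta+\Bigl(\frac{\tau}{2\sigma}\Bigr)'<-\Delta\qquad\text{on }I.
\]
Let $t=|y-c|/L$ and $\varphi=t(1-t)$. At the ends of $I$ the function $\varphi$
vanishes and $h$ has at most simple poles. Integrating by parts, we get
\[
0\le\int_I(\varphi'-h\varphi)^2dy
=\int_I\bigl(\varphi'^2+(h'+h^2)\varphi^2\bigr)dy
<\frac1{3L}-\int_I\Delta\varphi^2dy.
\]
On $I$ we have $D=dLt(1-Lt/w)$. Since $dL^3=C^3\sigma(c)^2$, it follows from
\eqref{uv} that
\[
L^2\Delta\ge\frac{C^3}4\,t\,g(t),\qquad g(t)=\frac{1-Cut}{(1+Cvt)^2}.
\]
Therefore
\[
C^3\int_0^1g(t)\cdot60\,t^3(1-t)^2\,dt<80.
\]
The function $g$ is convex on $[0,1]$, being a product of two nonnegative,
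nonincreasing, convex functions. Also $60t^3(1-t)^2$ is a probability density
with mean $4/7$. Jensen's inequality gives $C^3g(4/7)<80$, which contradicts
\eqref{crit}.
\end{proof}

It remains to find values of $u$ and $v$.

\begin{lemma}\label{est}
In \eqref{uv} one may take

{\rm(i)} any $u\ge(4k)^{-2/3}$ at either end, and any $u\ge(16k)^{-2/3}$ at
$y_-$ in the Jacobi case with $\alpha\ge\beta$;

{\rm(ii)} at $y_-$, any $v$ with $v^3\ge b^{-2}\sqrt{1+b/k}$.
\end{lemma}

\begin{proof}
(i) At the zero $b/n$ of $\tau$ we have $D=4\lambda ab/n^2>0$. Hence $b/n$ lies
between $y_-$ and $y_+$, and $|\tau(c)|\le nw$. Using
$4\lambda\sigma(c)=\tau(c)^2$, $d=pw$, $p\ge n^2$ and $\lambda\ge kn$, we find
\[
\Bigl(\frac\ell w\Bigr)^3=\frac{\tau(c)^4}{16\lambda^2pw^4}
\le\frac{n^2}{16\lambda^2}\le\frac1{(4k)^2}.
\]
If $\eps=1$ and $a\ge b$, then $D'(b/n)=4\lambda(a-b)/n\ge0$. So $b/n$ lies in
the left half of $[y_-,y_+]$ and $|\tau(y_-)|\le nw/2$, which gains a factor
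$16$.

(ii) For $y\ge y_-$ we have $\sigma(y)/\sigma(y_-)\le y/y_-$, so any
$v\ge\ell_-/y_-$ will do. By \eqref{roots}, $(1-\eps y_-)/y_-=U^2/b^2$, whence
\begin{equation}\label{ratio}
\Bigl(\frac{\ell_-}{y_-}\Bigr)^3=\frac{1-\eps y_-}{b^2}\cdot\frac{U^2}d.
\end{equation}
Finally, $U^2\le4(\lambda+ab)$ and $\lambda\ge ka$ give
$U^2/d\le\sqrt{1+ab/\lambda}\le\sqrt{1+b/k}$.
\end{proof}

\begin{remark}
As $u,v\to0$, condition \eqref{crit} becomes $C\ge80^{1/3}=4.308\ldots$. For
comparison, the Airy constant that governs the largest Laguerre zero for fixed
$\alpha$ is $3.711\ldots$ in these units (see \cite[Theorem 6.32]{szego}).
\end{remark}

\section{Laguerre Polynomials}\label{s3}

Here $UV=b$, so
\[
y_-=V^2,\quad y_+=U^2,\quad
\ell_-=\frac{V^{4/3}}{(U^2-V^2)^{1/3}},\quad
\ell_+=\frac{U^{4/3}}{(U^2-V^2)^{1/3}}.
\]

\begin{proof}[Proof of Theorem \ref{thL}]
As $k\ge25$, Lemma \ref{est}(i) allows $u=0.047>100^{-2/3}$ at both ends.
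At $y_+$ we take $v=0$, since $\sigma(y)=y$ is increasing. At $y_-$ we take
$v=\delta^{2/3}\le1/4$, which is allowed because
$b^{-2}\sqrt{1+b/k}\le b^{-2}(1+b/k)^2=\delta^2$.

In both cases put $C=9/(2-6v)$. Then $9/2\le C\le18$, $Cu<1$, and
$1+\frac47Cv\le1+\frac23Cv=\frac29C$. So \eqref{crit} follows from
\[
C\bigl(1-\tfrac47Cu\bigr)\ge\frac{320}{81}=3.950\ldots.
\]
The left side is concave in $C$, and it equals $3.956\ldots$ at $C=9/2$ and
$9.29\ldots$ at $C=18$. Lemma \ref{main} now gives \eqref{L2} and \eqref{L1}.
\end{proof}

\section{Jacobi Polynomials}\label{s4}

Here $n=s+1$, $a-b=q$ and $4\lambda=r^2-s^2$. Hence $p=r^2+2s+1$, $d=R$, and
\[
2y_\pm-1=\frac{2N-p\pm d}p=\frac{-q(s+1)\pm R}{p}.
\]
Thus $2y_--1=A$ and $2\ell_-=(1-A^2)^{2/3}(2R)^{-1/3}$. Let
$0<y_1<\dots<y_k<1$ be the zeros of $f$. The quantity to be estimated is
\[
Q=\frac{y_1-y_-}{\ell_-}=\frac{x_1-A}{(1-A^2)^{2/3}(2R)^{-1/3}}.
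\]
By the symmetry $P_k^{(\alpha,\beta)}(-x)=(-1)^kP_k^{(\beta,\alpha)}(x)$,
exchanging $\alpha$ and $\beta$ turns $x_1,A,R$ into $-x_k,-B,R$. So it is
enough to prove the statements about $x_1$ in Theorems \ref{thJ} and \ref{thC}.

Lemma \ref{main} will deal with large $b$. For small $b$ we use the next lemma.
In \eqref{rat} the lower bound is the first Euler--Rayleigh bound
(see \cite[\S2]{N}), and the upper bound is due to Driver and Jordaan \cite{DJ}.
We derive the latter from Stieltjes' relation between the zeros
\cite[\S6.7]{szego}.

\begin{lemma}\label{small}
For all $k\ge1$ and $\alpha,\beta>-1$,
\begin{equation}\label{rat}
\frac b\lambda\le y_1\le\frac{b(b+2)}N.
\end{equation}
Consequently
\begin{equation}\label{Q}
Q<(b+4)\Bigl(\frac1b+\frac1{4k}\Bigr)^{1/3},\qquad\text{and}\qquad
Q>\frac{4-b}{b^{1/3}}\quad\text{if }b<4.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ode} at $y=0$ gives $\sum_j1/y_j=-f'(0)/f(0)=\lambda/b$, so
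$y_1\ge b/\lambda$. At $y=y_1$ it gives
$\tau/\sigma=-f''/f'=2\sum_{j>1}1/(y_j-y_1)$. Multiplying by $1-y_1$ and using
$y_j<1$, we obtain
\[
\frac b{y_1}-n=2\sum_{j>1}\frac{1-y_1}{y_j-y_1}\ge2\sum_{j>1}\frac1{y_j}
=\frac{2\lambda}b-\frac2{y_1}.
\]
This proves \eqref{rat}.

Since $D(y_-)=0$, we have $2Ny_->b^2$. So \eqref{rat} gives
$y_1-y_-<(1+4/b)\,y_-$. By \eqref{ratio}, \eqref{roots}, $d<U^2$ and
$U^2>4\lambda>4kb$,
\[
\Bigl(\frac{y_-}{\ell_-}\Bigr)^3<\frac{b^2}{1-y_-}
=b^2\Bigl(1+\frac{b^2}{U^2}\Bigr)<b^2\Bigl(1+\frac b{4k}\Bigr),
\]
and the first inequality in \eqref{Q} follows. Next, $y_-<b^2/(4\lambda)$ and
$d>4\lambda$, so $\ell_-<(y_-^2/d)^{1/3}<b^{4/3}/(4\lambda)$. As
$y_1-y_->(4b-b^2)/(4\lambda)$, the second inequality follows too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thJ}]
We must show that $Q<9M(\beta)$.

Let $b\ge12$. Under either hypothesis of the theorem, Lemma \ref{est}(i) allows
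$u=1/18>80^{-2/3}$. Lemma \ref{est}(ii) allows $v=1/4$, because
$b^{-2}\sqrt{1+b/5}$ is decreasing and is less than $1/72$ at $b=12$. With $C=9$
we have $Cu=1/2$, and \eqref{crit} reads $729\cdot\frac57\ge80(\frac{16}7)^2$,
that is, $520.7\ldots\ge417.9\ldots$. Hence $Q<9$.

Let $b<12$. Since $k\ge5$, \eqref{Q} gives
\[
Q^3<G(b):=(b+4)^3\Bigl(\frac1b+\frac1{20}\Bigr).
\]
The function $G$ is convex for $b>0$, being a positive combination of integer
powers of $b$. We have $G(0.1)<693$ and $G(12)<547$, so $Q^3<729$ for
$0.1\le b<12$. For $b<0.1$ we have
$G(b)<4.1^3\cdot1.005/b<729/(10b)=(9M(\beta))^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The bound on $x_1$ is the second inequality in \eqref{Q}. If $b\le0.08$, it
gives $Q^3>3.92^3/0.08>752>9^3$.
\end{proof}

\begin{remark}
For example, let $k=5$, $\alpha=0$, $\beta=-0.99$. Then
$1+x_1\ge2b/\lambda>7.9\cdot10^{-4}$, while \eqref{KJ1} would give
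$1+x_1<4\cdot10^{-4}$. In the proof of \eqref{KJ1} in \cite{K}, the constant $3$
is bounded above by $3(1-A^2)^2/(1-x_1^2)^2$. That step is not valid, since
$A<x_1<0$.
\end{remark}

\begin{remark}
The estimate of the least zero in Section \ref{s3} uses only Lemmas \ref{main}
and \ref{est}, so it applies to Jacobi polynomials as well. If $k\ge25$ and
$\delta:=1/k+1/(\beta+1)\le1/8$, then the constant $9$ in \eqref{J1} may be
replaced by $9/(2-6\delta^{2/3})$, and symmetrically in \eqref{J2}. A constant
of the form $9/(2-o(1))$, and the range $k\ge20$ for \eqref{KJ2}, were announced
without proof in \cite[Remark 3]{K}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DJ} K. Driver and K. Jordaan, Bounds for extreme zeros of some
classical orthogonal polynomials, \emph{J. Approx. Theory} 164 (2012),
1200--1204; arXiv:1111.1218.

\bibitem{hartman} P. Hartman, \emph{Ordinary Differential Equations}, Wiley,
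New York, 1964.

\bibitem{K0} I. Krasikov, On zeros of polynomials and allied functions
satisfying second order differential equations, arXiv:math/0211190 (2002).

\bibitem{K} I. Krasikov, On extreme zeros of classical orthogonal polynomials,
arXiv:math/0306286 (2003).

\bibitem{N} G. Nikolov, On the extreme zeros of Jacobi polynomials,
arXiv:2002.02633 (2020).

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
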